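\documentclass[aps,prd]{revtex4}
\usepackage{amsmath,amssymb}

\newcommand{\rd}{{\rm d}}
\newcommand{\G}{{\cal G}}
\newcommand{\R}{{\cal R}}
\newcommand{\Ham}{{\cal H}}

\begin{document}

\title{Lorentz-violating phantom dark energy without infrared instabilities:\\
a UV extension of kinetic braiding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lorentz violation allows a two-derivative theory to have a phantom equation of
state and a healthy ultraviolet spectrum, but the known models of this kind have
tachyons or ghosts in the infrared. We show that a kinetic mixing between a scalar
field and a unit timelike vector removes them. The resulting theory is luminal at
high momenta, and its cutoff can lie a few orders of magnitude below the Planck
mass. At low momenta it reproduces the background and the linear perturbations of
any stable, subluminal cosmology with kinetic gravity braiding. Including metric
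and matter perturbations, we prove that the infrared sound speed $c_s$ decides the
stability of this extension at small vector coupling: there is no tachyon at any
momentum if $0<c_s^2<1$, and there is one if $c_s^2<0$ or $c_s^2>1$. In the stable
case without matter the Hamiltonian is a sum of squares, and there are solutions
with constant $w$ as low as $-4/3$ on which the energy density of every mode
decays. We also give a model with time-independent Newton's constant which enters
and leaves the phantom region and ends at a de~Sitter attractor.
\end{abstract}

\maketitle

\section{Introduction}

Baryon acoustic oscillation data, combined with supernovae and the microwave
background, favour dark energy (DE) whose equation of state parameter $w$ was below
$-1$ in the recent past \cite{DESI}. A scalar field with negative kinetic energy
gives $w<-1$, but it makes the vacuum decay into particles of arbitrarily high
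momenta \cite{ghost}. Several ways around this ultraviolet (UV) problem are known,
and each has a cost.

One of them is to break Lorentz invariance by a vector field which has a
one-derivative coupling to a scalar \cite{Rubakov}. Libanov, Papantonopoulos,
Rubakov, Sami and Tsujikawa \cite{LPRST} showed that such a model crosses $w=-1$
on its way to a de~Sitter attractor. Its UV spectrum is healthy, but in the
infrared (IR) it has two tachyonic bands of momenta with a ghost band between them.
The sub-horizon tachyon restricts the parameters severely and generates metric
perturbations \cite{Sergienko}. Newton's constant also varies, at a rate near the
experimental limit. Reference~\cite{LPRST} asked how generic these features are.

Another way is to tilt the potential of a ghost condensate \cite{CLNS}. This theory
can be extended almost to the Planck scale \cite{BS,IS} by coupling a scalar to the
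unit vector of Einstein-aether theory \cite{JM,DJ}. In the phantom regime the
gradient energy is again negative at low momenta. The instability can be made slow,
but it is still present. Two-scalar extensions, on the other hand, do not allow
$w<-1$ at all \cite{AMN}.

A third way is kinetic gravity braiding (KGB) \cite{CLNS,KGB}, in which the operator
$G(\phi,(\partial\phi)^2)\Box\phi$ makes the gradient energy positive. This
mechanism and its vector analogue underlie many recent models of the crossing
\cite{Tsujikawa,Naidoo,Calderon}. Here the difficulty returns to the UV. The cutoff
is about $(M_{\rm P}H_0^2)^{1/3}\sim10^{-13}$~eV \cite{dRM}, gravitational waves can
reverse the sign of the scalar kinetic terms \cite{CTVY}, and there are obstructions
to a Lorentz-invariant completion \cite{Adams}. Ivanov and Sibiryakov \cite{IS} asked
whether their extension of the ghost condensate has analogues for other
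modifications of gravity. We know of no such extension of KGB.

In this paper we construct one, and use it to remove the IR instabilities of the
Lorentz-violating phantom. The model is a two-derivative theory of a scalar and a
unit vector. It contains a particular combination of two mixing operators that were
listed, and set aside, in Refs.~\cite{BS,IS}. (One of the two is used in
relativistic MOND \cite{SZ}.) On a rolling background this combination produces
braiding. Every KGB cosmology with sound speed $0<c_s^2<1$ is then reproduced, at the
level of the background and linear perturbations, with no ghost or tachyon at any
momentum. The range of $c_s^2$ cannot be enlarged beyond its endpoints. The proofs
use the full linearized equations, with no sub-horizon, quasi-static or slow-roll
approximation.

Section~\ref{model} defines the model. In Sec.~\ref{dynamics} we embed KGB
cosmologies and give examples with transient and permanent phantom behaviour.
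Section~\ref{stability} contains the spectrum and the proofs of stability and
instability, and Sec.~\ref{conclusions} our conclusions. Newton's constant is
computed in Appendix~A, and the perturbation equations are derived in Appendix~B.

\section{Lorentz-violating model with kinetic mixing}
\label{model}

We use the signature $(-,+,+,+)$ and set $M_{\rm P}^2=(8\pi G)^{-1}=1$. The fields
are a scalar $\phi$ and a vector $u^\mu$ with $u_\mu u^\mu=-1$. We write
\[
\theta=\nabla_\mu u^\mu\,,\quad {\cal A}^\mu=u^\nu\nabla_\nu u^\mu\,,\quad
F_{\mu\nu}=\partial_\mu u_\nu-\partial_\nu u_\mu\,,\quad
\psi=u^\mu\partial_\mu\phi\,,\quad
(\nabla_\perp\phi)^2=(\partial\phi)^2+\psi^2\,.
\]
The Lagrangian is
\begin{align}
{\cal L}={}&\frac R2-\frac\alpha4F_{\mu\nu}F^{\mu\nu}-\frac\lambda2\theta^2
-\frac12(\partial\phi)^2-\epsilon\psi-V\nonumber\\
&+m\beta\psi\,(2\theta-3\beta\psi)
-(2-\alpha)\beta\left[{\cal A}^\mu\partial_\mu\phi
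+\frac\beta2(\nabla_\perp\phi)^2\right].
\label{lag}
\end{align}
Here $\beta$, $\epsilon$ and $V$ are functions of $\phi$, while $\alpha$ is a
constant with $0<\alpha\le1/16$. The remaining constants are fixed by $\alpha$:
\begin{equation}
\lambda=\frac{\alpha}{1-2\alpha}\,,\qquad m=1+\frac{3\lambda}2=\frac1{1-3\ell}\,,
\qquad \ell\equiv\frac{\alpha}{2-\alpha}\,.
\label{const}
\end{equation}
The first line of (\ref{lag}) is of the type studied in Refs.~\cite{DJ,BS,IS}, and
$\epsilon\psi$ is the one-derivative coupling of Refs.~\cite{Rubakov,LPRST}. The
second line is the kinetic mixing.

With these relations between the coefficients all modes are luminal at high momenta.
We find in Appendix~A that Newton's constant and the preferred-frame parameters are
\begin{equation}
G_*=G\,(1+\ell+2\beta^2)\,,\qquad \alpha_1\simeq-4(\alpha+4\beta^2)\,,\qquad
\alpha_2=0\,.
\label{newton}
\end{equation}
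For constant $\beta$ there is no variation of $G_*$. The Solar System bound
$|\alpha_1|\lesssim10^{-4}$ requires $\alpha+4\beta^2\lesssim2.5\times10^{-5}$.

The cutoff can be estimated by power counting. The canonically normalized vector
perturbation is $\sqrt\alpha\,\delta u$, and the most strongly coupled vertices are
$\alpha\,\delta u\,(\partial\delta u)^2$ and $\beta\,\delta\phi\,(\partial\delta u)^2$.
They give a cutoff of order $\min(\sqrt\alpha,\alpha/|\beta|)\,M_{\rm P}$, which is
$10^{14}$~GeV for $\alpha=10^{-7}$ and $\beta=10^{-3}$.

Matter consists of finitely many minimally coupled perfect fluids with
$p_I=c_I^2\rho_I$, where the constants $c_I^2$ lie in $[0,1]$. Radiation and dust are
included. We denote $W_I=\rho_I+p_I$, $W=\sum_IW_I$ and $\rho=\sum_I\rho_I$.

In a flat Friedmann--Robertson--Walker Universe with comoving $u^\mu$ it is
convenient to define
\begin{equation}
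h=\beta\dot\phi\,,\qquad \Theta=H-h\,,\qquad D=\dot\phi^2\,,\qquad
\Pi=\dot\phi-\epsilon+6m\beta\Theta\,,
\end{equation}
where $H=\dot a/a$. We assume $H>0$ and $D>0$. Up to a total derivative,
(\ref{lag}) reduces to $-3m\Theta^2+\dot\phi^2/2-\epsilon\dot\phi-V$. The equations
for the lapse, the scale factor and the scalar are
\begin{align}
3m\Theta^2&=\tfrac12\dot\phi^2+V+\rho\,,\label{FR}\\
-2m\dot\Theta&=\dot\phi\,\Pi+W\,,\label{Ray}\\
\dot\Pi+3H\Pi&=(6m\Theta\beta_{,\phi}-\epsilon_{,\phi})\dot\phi-V_{,\phi}\,.
\label{KG}
\end{align}
For $\dot\phi\ne0$ the third follows from the first two. We define
$\rho_{\rm DE}=3mH^2-\rho$ and $\rho_{\rm DE}+p_{\rm DE}=-2m\dot H-W$.

Stability will be controlled by the combination
\begin{equation}
\G\equiv h\Theta-\dot\Theta-\frac W{2m}
=h\Theta+\frac{\dot\phi\,\Pi}{2m}
=\dot h+h(H-h)+\frac{\rho_{\rm DE}+p_{\rm DE}}{2m}\,,
\label{G}
\end{equation}
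through
\begin{equation}
c_s^2\equiv\frac{2\G}D\,,\qquad M\equiv D-2\G=D(1-c_s^2)\,.
\label{cs}
\end{equation}
For $\beta=0$, phantom behaviour forces $\G<0$. For $\beta\neq0$ it does not.

\section{Dynamics of dark energy}
\label{dynamics}

\subsection{Embedding of braided cosmologies}
\label{embed}

A KGB cosmology is specified, up to linear order in perturbations, by its matter
content and three functions of time: $H$, the braiding $\alpha_B$ and the kineticity
$\alpha_K$ \cite{Bellini}. It is ghost-free if $\alpha_K+\frac32\alpha_B^2>0$, and
its squared sound speed is
\begin{equation}
-\frac{(2-\alpha_B)(\dot H-\frac12H^2\alpha_B)-H\dot\alpha_B+W}
{H^2(\alpha_K+\frac32\alpha_B^2)}\,.
\label{csKGB}
\end{equation}
Given a smooth ghost-free cosmology of this kind, we set
\begin{equation}
h=\tfrac12H\alpha_B\,,\qquad D=H^2\left(\alpha_K+\tfrac32\alpha_B^2\right)\,,\qquad
\phi(t)=\int\sqrt D\,\rd t\,.
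\label{dict}
\end{equation}
Since $\phi(t)$ is monotonic, the formulas
\begin{equation}
\beta=\frac h{\sqrt D}\,,\qquad V=3m\Theta^2-\frac D2-\rho\,,\qquad
\epsilon=\frac{D+6mh\Theta+2m\dot\Theta+W}{\sqrt D}
\label{recon}
\end{equation}
define three functions of $\phi$. With this choice Eqs.~(\ref{FR}) and (\ref{Ray})
hold identically. The given expansion history is therefore an exact solution of
(\ref{lag}) for every $\alpha$.

Substitution of (\ref{dict}) shows that (\ref{csKGB}) equals $c_s^2$ of
Eq.~(\ref{cs}) at $\alpha=0$. In the same limit Eq.~(\ref{en}) below forces $u^\mu$
to be normal to the surfaces of constant $\phi$, provided that $c_s^2\neq1$. The
quadratic Lagrangian (\ref{L2}) then becomes that of KGB in unitary gauge, with the
given $\alpha_B$ and $\alpha_K$. This is the sense in which (\ref{lag}) extends KGB.
We do not match the nonlinear interactions.

If $h$ does not vanish, one may also keep $H$ and $\alpha_B$ and choose the
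kineticity so that $D=h^2/\beta^2$ with a small constant $\beta$. This leaves $\G$
unchanged and gives $c_s^2=2\beta^2\G/h^2$. Any such history with $\G>0$ on a compact
time interval is thus realized with $0<c_s^2<1$, constant $G_*$ and small $\alpha_1$.

\subsection{Transient phantom era}
\label{transient}

Let us now take $\beta$ and $\epsilon=h_0/\beta$ constant, and
\begin{equation}
V=\Lambda-\frac{\epsilon^2}{2Z}+U(x)\,,\qquad x=\frac\phi\epsilon\,,\qquad
Z=1-6m\beta^2\,,\qquad h_0=\frac12\sqrt{\frac\Lambda3}\,.
\end{equation}
Here $U$ is a smooth bump of compact support, which first increases and then
decreases, with $0\le U<\Lambda/6$. In terms of $r=\epsilon\Pi$, the definition of
$\Pi$ and Eqs.~(\ref{KG}) and (\ref{FR}) read
\begin{equation}
Z\dot x=1+\frac{\beta^2r}{h_0^2}-\frac{6m\beta^2H}{h_0}\,,\qquad
\dot r+3Hr=-U_{,x}\,,\qquad
3mH^2=Z(\rho+\Lambda+U)+r+\frac{\beta^2r^2}{2h_0^2}\,,
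\label{bump}
\end{equation}
and $h=h_0\dot x$. We start at a time $t_i$ before the bump, with a small positive
$r$. This time may lie in the radiation era.

The system (\ref{bump}) is regular at $\alpha=\beta=0$, where it gives
\begin{equation}
\dot x=1\,,\qquad \rho_{\rm DE}=\Lambda+U+r\,,\qquad 1+w=\frac r{\rho_{\rm DE}}\,,
\qquad \G=h_0(H-h_0)+\frac r2\,.
\end{equation}
In this limit $\rd[a^3(r+U)]/\rd t=3Ha^3U\ge0$, so that $r+U>0$ at all times. Hence
$H>2h_0$ and
\begin{equation}
\G>\frac\Lambda{12}-\frac12\max U>0\,.
\label{Gpos}
\end{equation}
We also have $\rd(a^3r)/\rd t=-a^3\dot U$. If the initial $r$ is small enough, $r$
becomes negative while the field climbs the bump, and DE becomes phantom. After the
bump $r=r+U>0$, so there is a second crossing on the descent. The first crossing has
the direction found in Ref.~\cite{LPRST}, and the second has the direction suggested
by Ref.~\cite{DESI}. For a steep bump of nearly maximal height, the minimum of $w$ is
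close to $-7/6$.

These properties persist for small nonzero $\beta$ and $\alpha\le\beta^2$. Until the
bump is passed, this follows from the smooth dependence of solutions on parameters
over a finite time. Afterwards $U=0$ and $r\propto a^{-3}$ is positive. Then
(\ref{bump}) shows that $H$ decreases to $\sqrt{Z\Lambda/3m}$, that $\dot x$ stays
close to unity, and that $\G$ stays bounded away from zero. The same holds for nearby
initial data, so the de~Sitter solution is an attractor. Throughout $t\ge t_i$ we have
$0<c_s^2=O(\beta^2)$ and $\alpha D\le h^2$. An earlier $t_i$ requires a smaller
$\beta$.

\subsection{Permanent phantom regime}
\label{permanent}

Without matter, let
\begin{equation}
H\propto a^\gamma\,,\qquad h=\kappa H\,,\qquad \beta={\rm const}\,,\qquad
0<\gamma\le\tfrac12\,,\qquad \gamma<\kappa<1\,.
\end{equation}
Equation~(\ref{recon}) gives exponential functions $\epsilon(\phi)$ and $V(\phi)$.
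This solution has
\begin{equation}
w=-1-\frac{2\gamma}3\,,\qquad \G=(1-\kappa)(\kappa-\gamma)H^2>0\,,\qquad
D=\frac{\kappa^2H^2}{\beta^2}\,.
\end{equation}
It covers $-4/3\le w<-1$, with $0<c_s^2<1$ for small $\beta$. Here the null energy
condition is violated by the Universe as a whole.

\section{Stability at all momentum scales}
\label{stability}

\subsection{Equations for perturbations}

Consider a mode of comoving momentum $k\neq0$ and put $q=k^2/a^2$. The scalar
variables are defined in Appendix~B. In Newtonian gauge,
$\delta\phi=-\dot\phi\,\xi$, the vector $u^\mu$ is normal to the surfaces
$t-\chi={\rm const}$, and the gravitational potential is $h\xi-\Psi$. The fluid $I$
has velocity potential $v_I$ and curvature perturbation $z_I/3$ on its uniform
density slices. We also use
\[
\pi=\chi-\xi\,,\qquad \R=\Psi+\Theta\xi\,,\qquad J=\sum_IW_Iv_I\,.
\]
Thus $\pi$ measures the tilt of $u^\mu$ relative to the surfaces of constant $\phi$,
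and $\R$ is the curvature perturbation on these surfaces. With two velocity
variables $n$ and $\nu$, the exact linearized equations are
\begin{align}
\dot\chi+h\chi&=n+\Psi\,,\qquad \dot\xi+h\xi=\nu+\Psi\,,\qquad
\dot\pi+h\pi=n-\nu\,,\label{ekin}\\
\alpha(\dot n+\Theta n)&=-M\pi-2\ell q\chi-3\ell(J+W\chi)\,,\label{en}\\
\frac{\rd}{\rd t}(D\nu)+(2H+\Theta)D\nu&=q(M\pi-2\G\xi)-3\G(J+W\xi)
-h\sum_I(1+3c_I^2)W_I(z_I-3\R)\,,\label{enu}\\
\dot\Psi+\Theta\Psi&=\ell q\chi+\G\xi-\frac J{2m}\,,\label{ePsi}\\
\dot v_I&=c_I^2(z_I+3Hv_I)+(1+3c_I^2)(h\xi-\Psi)\,,\qquad \dot z_I=-qv_I\,.
\label{efl}
\end{align}
They preserve the constraint
\begin{equation}
(2q+3W)\Psi=\sum_IW_I(z_I+3\Theta v_I)-D\nu-\alpha qn\,.
\label{con}
\end{equation}
Appendix~B also shows that the kinetic matrix is positive definite for every $q>0$.

Tensor perturbations, vector perturbations of the metric and fluid vorticity obey the
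equations of general relativity. The transverse part of $u_i$ decouples. It has a
positive kinetic term and satisfies
\begin{equation}
\ddot u_i+H\dot u_i+\left(q+\frac{M+3\ell W}\alpha+\dot h+h\Theta\right)u_i=0\,.
\label{evec}
\end{equation}

\subsection{Spectrum}
\label{spectrum}

The natural momentum scale of the model is $\mu=\sqrt{D/\alpha}$. To find the
spectrum we let $\alpha\to0$, keeping the background and $q/\mu^2$ fixed. The leading
terms of (\ref{ekin})--(\ref{enu}) in the DE sector are
\begin{equation}
D\ddot\xi=q(M\pi-2\G\xi)\,,\qquad \alpha(\ddot\chi+q\chi)=-M\pi\,.
\label{lead}
\end{equation}
They give
$(\omega^2-q)[\omega^2-q-\mu^2(1-c_s^2)]=\mu^2(1-c_s^2)^2q$, with the roots
\begin{equation}
\omega_\pm^2=\left[\sqrt{q+\frac{\mu^2}4}\pm\frac\mu2(1-c_s^2)\right]^2
-\frac{\mu^2c_s^4}4\,,\qquad
\omega_+^2\omega_-^2=q\left[q+\mu^2c_s^2(1-c_s^2)\right].
\label{disp}
\end{equation}
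The two limits are as follows.
\begin{itemize}
\item (A) UV limit, $q\gg\mu^2$. Both branches are luminal, $\omega_\pm^2\simeq q$.
\item (B) IR limit, $q\to0$. One branch has $\omega_+^2\simeq\mu^2(1-c_s^2)$. The
other is the KGB mode, $\omega_-^2\simeq c_s^2q$.
\end{itemize}
For $0<c_s^2<1$ both roots are positive at all $q>0$. The group velocities then do
not exceed unity. Indeed, this condition is equivalent to the statement that the
first square bracket in (\ref{disp}) is at least $c_s^2\sqrt{q+\mu^2/4}$, which
follows from $\sqrt{q+\mu^2/4}\ge\mu/2$.

For $c_s^2<0$ or $c_s^2>1$, exactly one root is negative in the band
\begin{equation}
0<q<\mu^2c_s^2(c_s^2-1)\,.
\label{band}
\end{equation}
When $c_s^2<0$, the largest growth rate is $\mu|c_s^2|/2=|\G|/\sqrt{\alpha D}$. In
particular, at $\beta=0$ every phantom solution has a tachyon, with the rate
$|\rho_{\rm DE}+p_{\rm DE}|/(2\sqrt{\alpha D})$. This is the counterpart of the
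sub-horizon tachyon of Ref.~\cite{LPRST}.

The spectrum (\ref{disp}) ignores the time dependence of the background, the mixing
with gravity and the modes near the horizon. We now include all of them.

\subsection{Evolution of perturbations in the expanding Universe}

Matter perturbations grow as a power of $a$ already in general relativity. A tachyon
is distinguished by an amplification that becomes unbounded as $\alpha\to0$. We first
show that this happens in the band (\ref{band}). We then exclude it for
$0<c_s^2<1$, and finally obtain decay of the perturbations when matter is absent.

\subsubsection{$c_s^2<0$ or $c_s^2>1$}

Fix smooth functions $H$, $h$, $D$ and $\rho_I$. Suppose that at some time $t_0$ the
value of $c_s^2$ at $\alpha=0$ lies outside $[0,1]$. Take $k\propto\alpha^{-1/2}$ such
that $q(t_0)$ is in the band (\ref{band}). Let $X$ be the vector with components
$\nu$, $n$, $\sqrt q\,\pi$, $\sqrt q\,\xi$, $\sqrt q\,v_I$, and $z_I$ if $c_I>0$ or
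$z_I/\sqrt q$ if $c_I=0$. The constraint (\ref{con}) determines $\Psi$ and gives
$\sqrt q\,\Psi=O(|X|)$. The remaining equations become
\begin{equation}
\dot X=\left[\alpha^{-1/2}A(t)+O(1)\right]X\,,
\end{equation}
where the matrix $A$ does not depend on $\alpha$.

This matrix is block triangular. The fluid blocks have the eigenvalues
$\pm ic_I\sqrt{\alpha q}$. The DE block is the system (\ref{lead}), with the
eigenvalues $\pm i\sqrt\alpha\,\omega_+$ and $\pm i\sqrt\alpha\,\omega_-$. Hence $A$ has one simple positive
eigenvalue $g(t)$, and all its other eigenvalues have zero real part.

On a short interval around $t_0$, a smooth change of basis brings $A$ to the form
${\rm diag}(g,A_1)$ with ${\rm Re}\,\langle X_1,A_1X_1\rangle\le g|X_1|^2/2$. To
achieve this, put $A_1(t_0)$ in Jordan form with small off-diagonal entries and use
continuity. Write $X=(X_0,X_1)$ in this basis. For a constant $C$ and small $\alpha$,
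\[
\frac{\rd}{\rd t}\left(|X_0|^2-|X_1|^2\right)
\ge\left(\frac{2g}{\sqrt\alpha}-C\right)|X_0|^2
-\left(\frac g{\sqrt\alpha}+C\right)|X_1|^2
\ge\left(\frac{2g}{\sqrt\alpha}-C\right)\left(|X_0|^2-|X_1|^2\right).
\]
The solution with $X_1(t_0)=0$ therefore obeys
\begin{equation}
|X(t)|\ge{\rm const}\cdot
\exp\left(\frac1{\sqrt\alpha}\int_{t_0}^tg\,\rd t'\right)|X(t_0)|
\label{unstable}
\end{equation}
on an interval independent of $\alpha$. The tachyon is thus a true instability of the
full system.

\subsubsection{$0<c_s^2<1$ in the presence of matter}

Assume that on a finite or infinite time interval there is a constant $K>1$ such that
\begin{gather}
|h|\le KH\,,\quad |\dot H|,\ |\dot h|,\ W,\ \alpha D\le KH^2\,,\quad
|\dot\G|\le KH^3\,,\quad |\dot D|\le KHD\,,\label{H1}\\
\G\ge H^2/K\,,\qquad c_s^2\le1-1/K\,.\label{H2}
\end{gather}
For small $\alpha$ these conditions hold, with $K$ independent of $\alpha$, on any
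compact time interval of a KGB cosmology with $0<c_s^2<1$. They hold for all
$t\ge t_i$ in the model of Sec.~\ref{transient}, with $K$ independent of both $\alpha$
and $\beta$. They allow $D/H^2$ to be arbitrarily large. Below, $C$ and the constants
in $O(\cdot)$ depend only on $K$ and the number of fluids.

In this part we measure every dimensionful quantity in units of the instantaneous
$H$. That is, we write $\pi$ for $H\pi$, $q$ for $q/H^2$, and so on. A prime denotes
$\rd/\rd\ln a$. The rescaling only adds diagonal terms of order unity to the
equations. Put $y=1+q$, and define the norm $Q$ of a mode by
\begin{equation}
Q^2=D\nu^2+y\left(D\pi^2+\alpha n^2+\xi^2+\Psi^2\right)+\alpha q^2\chi^2
+\sum_I\left[yv_I^2+\left(c_I^2+\frac1y\right)z_I^2\right].
\label{norm}
\end{equation}
The equations have real coefficients, so we take the amplitudes to be real.

Our assumptions imply $D\ge2/K$, $D/K\le M\le D$, $\G=O(1)$ and
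$\alpha/2\le\ell\le\alpha$. Equations~(\ref{ekin})--(\ref{efl}) then give
\begin{align}
\pi'&=n-\nu+O\!\left(Q/\sqrt{Dy}\right), &
\alpha n'&=-M\pi-2\ell q\chi+O\!\left(Q\sqrt{\alpha/y}\right),\nonumber\\
\xi'&=\nu+O\!\left(Q/\sqrt y\right), &
D\nu'&=q(M\pi-2\G\xi)-hS+O\!\left(Q\sqrt D\right),\nonumber\\
\chi'&=n+\Psi+O(1)\,\chi\,, &
\Psi'&=\ell q\chi+O\!\left(Q/\sqrt y\right),\nonumber\\
v_I'&=c_I^2z_I+O\!\left(Q/\sqrt y\right), & z_I'&=-qv_I\,,
\label{scaled}
\end{align}
where $S=\sum_I(1+3c_I^2)W_Iz_I$. Both $S$ and $S'$ are $O(Q\sqrt y)$.

Consider the quadratic forms
\begin{align}
E_+&=\tfrac12D\nu^2+\tfrac12y\left(M\pi^2+\alpha n^2+2\G\xi^2\right)
+\ell q^2\chi^2\,,\nonumber\\
E_0&=E_+-q\Psi^2+h\xi S\,,\nonumber\\
E_1&=\frac{y\Psi^2}{1+\alpha q}
+\sum_I\left[yv_I^2+\left(c_I^2+\frac1y\right)z_I^2\right].
\end{align}
When we differentiate them, the derivatives of the coefficients and the remainders in
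(\ref{scaled}) contribute $O(Q^2)$. The other terms of $E_0'$ are
\begin{align*}
&q\nu(M\pi-2\G\xi)-h\nu S+yM\pi(n-\nu)-yn(M\pi+2\ell q\chi)+2y\G\xi\nu\\
&\qquad+2\ell q^2\chi(n+\Psi)-2\ell q^2\chi\Psi+h\nu S
\;=\;\nu(2\G\xi-M\pi)-2\ell qn\chi\,.
\end{align*}
The large terms have cancelled, and the right-hand side is $O(Q^2)$. The other terms
of $E_1'$ are
\[
\frac{2\ell yq\,\chi\Psi}{1+\alpha q}
+2\sum_I\left(c_I^2-\frac qy\right)v_Iz_I\,.
\]
They are also $O(Q^2)$, because $\alpha y\le1+\alpha q$ and $|v_Iz_I|\le Q^2$.

It remains to form a positive combination of $E_0$ and $E_1$. We claim that
\begin{equation}
y\Psi^2\le\tfrac14E_++CE_1\,.
\label{coerc}
\end{equation}
For $\alpha q\le12K$ this follows from the definition of $E_1$. For $\alpha q>12K$ we
have $y\le2q$ and $D/q\le1/12$, and the constraint (\ref{con}) gives
\[
y\Psi^2\le CE_1+\frac32\left(\frac Dq\,D\nu^2+\alpha^2qn^2\right)
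\le CE_1+\tfrac14E_+\,.
\]
Young's inequality gives $|h\xi S|\le\frac14E_++CE_1$ as well. For a large enough
constant $C_1$, the form $E=E_0+C_1E_1$ therefore satisfies $E\ge\frac12E_++E_1$.
By (\ref{coerc}) it is bounded above and below by positive multiples of $Q^2$. Hence
$|E'|\le CE$, and for $t_2>t_1$
\begin{equation}
Q(t_2)\le C\left[\frac{a(t_2)}{a(t_1)}\right]^CQ(t_1)\,.
\label{stable}
\end{equation}
The constant is the same for all momenta, and does not depend on $\alpha$ or on the
size of $D$.

The transverse modes obey the same bound. By (\ref{evec}) and $M/\alpha\ge2/K^2$, the
logarithmic derivative of $u_i'^2+(q+M/\alpha)u_i^2$ is $O(1)$.

\subsubsection{$0<c_s^2<1$ without matter}

We restore the factors of $H$ and set $\rho=0$. For $\Theta\neq0$, the exact
Hamiltonian of scalar perturbations is $a^3\Ham$, where (see Appendix~B)
\begin{equation}
\Ham=T+\frac\G{\Theta^2}\,q\R^2\,,\qquad
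T=\tfrac12\left(D\nu^2+Mq\pi^2+\alpha qn^2\right)+\ell q^2\chi^2\,.
\label{Ham}
\end{equation}
It is positive at every momentum when $0<c_s^2<1$, whatever the sign of $\dot H$.
There is therefore no analogue of the negative-energy band of Ref.~\cite{LPRST}.

We now show that $\Ham$ decays. In addition to (\ref{H1}) and (\ref{H2}), assume
\begin{equation}
0\le h\le\left(1-\frac1K\right)H\,,\qquad \alpha D\le\eta H^2\,,\qquad
\left|\frac{\rd\ln f}{\rd\ln a}\right|\le1\quad{\rm for}\quad
f=D,\ M,\ \G,\ \frac\G{\Theta^2}\,,
\label{H3}
\end{equation}
where $\eta$ is a small constant depending only on $K$. For small $\alpha/\beta^2$
this covers the solutions of Sec.~\ref{permanent} and the de~Sitter solution of
Sec.~\ref{transient}.

The constraint is now $2q\Psi=-D\nu-\alpha qn$, and $\dot\R=\Theta\nu+\ell q\chi$.
From (\ref{ekin})--(\ref{enu}) we obtain
\begin{align}
\dot T={}&-\Big(3H-h+\frac{\dot D}{2D}\Big)D\nu^2
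-\Big(H+h-\frac{\dot M}{2M}\Big)Mq\pi^2-(H+\Theta)\alpha qn^2\nonumber\\
&-2(2H+h)\ell q^2\chi^2-2\G q\xi\nu+2\ell q^2\chi\Psi\nonumber\\
\le{}&-HT-2\G q\xi\nu+2\ell q^2\chi\Psi\,.
\label{Tdot}
\end{align}

For $q\ge8D$ the constraint gives $q\Psi^2\le\frac12(D/q+\alpha)T\le T/8$. The form
$\tilde\Ham=T+\G q\xi^2-q\Psi^2$ is then bounded above and below by positive multiples
of $\Ham$. All cross terms cancel in its derivative, and
\[
\dot{\tilde\Ham}\le-H(T+\G q\xi^2)+2(H+\Theta)q\Psi^2\le-\tfrac12H\tilde\Ham\,.
\]

For $q\le8D$ we use $\Ham$ itself. Equation~(\ref{Tdot}) and the constraint give
\[
\dot\Ham\le-H\Ham-\left(\frac\G\Theta\nu+\ell q\chi\right)(D\nu+\alpha qn)
+\frac{2\G}{\Theta^2}\,\ell q^2\chi\R\,.
\]
The term $-\G D\nu^2/\Theta$ is not positive. The four other products are bounded by
$C\Ham$ times $H\sqrt{\alpha q/D}$, $\sqrt{\alpha D}$, $\alpha\sqrt q$ and
$\sqrt{\alpha q}$, respectively. Each of these factors is at most $C\sqrt\eta\,H$.
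Hence $\dot\Ham\le-\frac12H\Ham$ for small $\eta$.

The ratio $q/D$ decreases with time, so a mode passes from the first range to the
second at most once. We conclude that for all momenta
\begin{equation}
\Ham(t_2)\le C\left[\frac{a(t_1)}{a(t_2)}\right]^{1/2}\Ham(t_1)\,.
\label{decay}
\end{equation}
Since $|\dot\R|\le C\sqrt\Ham$, the curvature perturbation tends to a constant
whenever $\dot H\ge0$. This should be compared with the unbounded super-horizon growth
found in Ref.~\cite{LPRST}.

The transverse energy density $[\alpha\dot u_i^2+(\alpha q+M)u_i^2]/2a^2$ also obeys
(\ref{decay}). Indeed, by (\ref{evec}) its logarithmic derivative is at most
$-H+C\sqrt\alpha\,H$, and $\alpha\le K\eta/2$.

The results of this section are the following.
\begin{itemize}
\item (i) $c_s^2<0$ or $c_s^2>1$: there is a tachyon, and the amplification
(\ref{unstable}) is exponential in $1/\sqrt\alpha$.
\item (ii) $0<c_s^2<1$, under (\ref{H1}) and (\ref{H2}): there is no ghost or tachyon
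at any momentum, and the uniform bound (\ref{stable}) holds.
\item (iii) The same without matter, under (\ref{H3}): the energy density of every
scalar and transverse vector mode is positive and decays as in (\ref{decay}).
\end{itemize}

\section{Conclusions}
\label{conclusions}

We have shown that sub-horizon tachyons, super-horizon ghosts and a varying Newton's
constant are not necessary features of a two-derivative Lorentz-violating phantom. The
model of Sec.~\ref{transient} has a transient phantom era and a de~Sitter attractor, as
does the model of Ref.~\cite{LPRST}, and it has none of the three. The reason is the
kinetic mixing in (\ref{lag}). It adds $\dot h+h(H-h)$ to the gradient coefficient
(\ref{G}), and this can outweigh a negative $\rho_{\rm DE}+p_{\rm DE}$.

The same Lagrangian extends KGB cosmologies far above their usual cutoff. Apart from
the marginal values $c_s^2=0$ and $1$, which we have not treated, the extension is free
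of tachyons at small $\alpha$ exactly when the KGB cosmology is stable and subluminal.
A superluminal IR sound speed appears in the extension as a negative squared mass of
the vector field.

The construction has limitations. It is an effective theory with a high cutoff, and
not a complete one. Solar System tests require small $\beta$, so that $h\sim H$ needs
$\dot\phi\sim HM_{\rm P}/\beta$. The field range is then super-Planckian, and the
kinetic energy must be cancelled by a negative constant in $V$ to one part in
$\beta^{-2}$. Our stability results are linear, and we have not computed the exponent in
(\ref{stable}). The sound speed is small in the viable range, so DE clusters. A
comparison with growth and lensing data will require a numerical solution of
Eqs.~(\ref{ekin})--(\ref{con}).

\section*{Appendix A}

At distances much shorter than $\mu^{-1}$ and $H^{-1}$ only the two-derivative terms
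matter, and $\beta$ may be treated as a constant. We use the gauge and the notation of
Appendix~B in flat space, with $\varphi=\delta\phi$. For a conserved source with
$T^{00}=\varrho$ and $T^{ii}=3P$, the scalar Lagrangian is
\begin{align}
L={}&\frac{\sigma^2}3-\frac m3(3\dot\zeta+\sigma-3\beta\dot\varphi)^2
+q\left[\zeta^2+2\hat n\zeta+\hat n^2
-\left(1-\frac\alpha2\right)(\hat n+\beta\varphi)^2\right]\nonumber\\
&+\frac12(\dot\varphi^2-q\varphi^2)-\hat n\varrho+\frac{\sigma\dot\varrho}q+3P\zeta\,.
\end{align}
Substitute
\[
\zeta=\zeta_1+\beta\varphi+\frac\varrho{2q}\,,\qquad
\hat n=n_1-\beta\varphi\,,\qquad \sigma=\sigma_1-\frac{3\dot\varrho}{2q}\,.
\]
The $\varphi$-dependent part of this shift is the linearized disformal map used in
TeVeS \cite{Bekenstein}. After eliminating $n_1$ and $\sigma_1$ we obtain
\begin{equation}
L=\frac1\ell(\dot\zeta_1^2-q\zeta_1^2)+\frac12(\dot\varphi^2-q\varphi^2)
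+(\zeta_1+\beta\varphi)(\varrho+3P)+L_{\rm GR}\,,\qquad
L_{\rm GR}=\frac{\varrho^2+6P\varrho}{4q}-\frac{3\dot\varrho^2}{4q^2}\,.
\end{equation}
Both scalars are luminal and have positive energy. Their exchange adds
\begin{equation}
\frac{\ell+2\beta^2}4\,\frac{|\varrho+3P|^2}{q-\omega^2}
\end{equation}
to $L_{\rm GR}$. A static source gives the value of $G_*$ in (\ref{newton}).

The transverse vector does not couple to the source. The linearized field of any
conserved source is therefore the same as in Einstein-aether theory with $\beta=0$ and
with $\ell$ replaced by $\ell_*=\ell+2\beta^2$. That theory has luminal modes and
$c_{14}=2\ell_*/(1+\ell_*)\simeq\alpha+4\beta^2$. Its parameters are
$\gamma_{\rm PPN}=1$, $\alpha_1=-4c_{14}$ and $\alpha_2=0$ \cite{PPN}. These three
parameters are fixed by the linearized field of a uniformly moving mass, so they take
the same values in our model.

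\section*{Appendix B}

\subsection*{Quadratic Lagrangian}

In the scalar sector we choose the time slices normal to $u^\mu$, with
\[
\rd s^2=-(1+\hat n)^2\rd t^2
+a^2e^{2\zeta}\left(\rd{\bf x}-a^{-2}\nabla\chi\,\rd t\right)^2\,,\qquad
\phi=\bar\phi(\tau)\,,\qquad \tau=t+\pi\,.
\]
This fixes the gauge completely for $k\neq0$. We denote $\sigma=-q\chi$. Up to a total
derivative, the Gauss--Codazzi relation turns (\ref{lag}) into
\[
{\cal L}=\tfrac12\left({}^{(3)}\!R+\Sigma_{ij}\Sigma^{ij}+\alpha{\cal A}^2\right)
-(2-\alpha)\beta{\cal A}^\mu\partial_\mu\phi
-\tfrac12\left[1+(2-\alpha)\beta^2\right](\nabla_\perp\phi)^2+{\cal F}\,.
\]
Here $\Sigma_{ij}$ is the shear, and
${\cal F}=-\frac m3(\theta-3\beta\psi)^2+\frac12\psi^2-\epsilon\psi-V$.

Define $\nu=1-u^\mu\partial_\mu\tau$ and $s=\theta-3H+3h\nu$, with the background
functions evaluated at $\tau$. Equations~(\ref{FR}) and (\ref{Ray}) give the exact
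identity
\begin{equation}
{\cal F}=-\frac m3s^2+\frac D2\nu^2+\rho-W(1-\nu)-2m\nabla_\mu(\Theta u^\mu)\,.
\label{ident}
\end{equation}
To first order,
\begin{equation}
\nu=\hat n-\dot\pi\,,\qquad
s=3\dot\zeta-3H\hat n+\sigma-3\dot H\pi+3h\nu=3(\dot\R-\Theta\nu)+\sigma\,,\qquad
\R\equiv\zeta-H\pi\,.
\label{s}
\end{equation}

For each fluid we use the Schutz--Sorkin action \cite{SS} and eliminate the part of the
current orthogonal to $u^\mu$. To quadratic order this gives
\[
{\cal L}_I={\sf n}_Iu^\mu\partial_\mu\vartheta_I-\rho_I({\sf n}_I)
-\frac{{\sf n}_I}{2b_I}(\nabla_\perp\vartheta_I)^2\,,
\]
where ${\sf n}_I$ is the number density and $b_I=\dot{\bar\vartheta}_I$ is the
background chemical potential. Write
${\sf n}_I=\bar{\sf n}_I(\tau)(1+\delta_I)$ and
$\vartheta_I=\bar\vartheta_I(\tau)+b_I(\tau)\tilde v_I$. The terms without $\delta_I$
or $\tilde v_I$ in the first two pieces of $\sum_I{\cal L}_I$ cancel $\rho-W(1-\nu)$ in
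(\ref{ident}). Using $\nabla_\mu(\bar{\sf n}_Iu^\mu)=\bar{\sf n}_I(s+3\Theta\nu)$, we
arrive at
\begin{align}
\frac{L_2}{a^3}={}&\frac{\sigma^2-ms^2}3+\frac D2\nu^2
+q\left[\zeta^2+2\hat n(\zeta-h\pi)+\frac\alpha2n^2
-\left(\frac D2+h^2\right)\pi^2\right]\nonumber\\
&+\sum_IW_I\left[\delta_I(\dot{\tilde v}_I-3Hc_I^2\tilde v_I-\nu)
-\frac{c_I^2}2\delta_I^2-\frac q2(\tilde v_I+\pi)^2
-\tilde v_I(s+3\Theta\nu)\right],
\label{L2}
\end{align}
where $n=\hat n+h\pi$. The other variables of the main text are
\[
\xi=\chi-\pi\,,\qquad \Psi=\R-\Theta\xi\,,\qquad v_I=\tilde v_I-\xi\,,\qquad
z_I=\delta_I+3\R\,.
\]

\subsection*{Equations of motion}

The variation of $\sigma$ gives $ms=\sigma-\frac32(J+W\xi)$. With (\ref{s}) this becomes
\begin{equation}
\dot\R=\Theta\nu+\ell q\chi-\frac{J+W\xi}{2m}\,.
\label{Rdot}
\end{equation}
The variation of $\zeta$ gives $\dot\chi+H\chi=\zeta+\hat n$. Together with the
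definitions of $n$ and $\nu$ this is (\ref{ekin}), and then (\ref{Rdot}) is equivalent
to (\ref{ePsi}). The fluid equations are
\[
\dot{\tilde v}_I=3Hc_I^2\tilde v_I+\nu+c_I^2\delta_I\,,\qquad
\dot\delta_I=-q(\tilde v_I+\pi)-s-3\Theta\nu\,,
\]
which are (\ref{efl}). The variation of $\hat n$ gives
\begin{equation}
q(2\Psi+\alpha n)+D\nu=\Delta\,,\qquad
\Delta\equiv\sum_IW_I(\delta_I+3\Theta\tilde v_I)\,,
\label{con2}
\end{equation}
which is (\ref{con}). The variation of $\pi$, simplified with (\ref{con2}), gives
\[
\left(\frac{\rd}{\rd t}+H\right)(2h\chi-2\Psi-\alpha n)
=2\dot H\chi+(2-\alpha)hn+D\pi+J+W\chi\,.
\]
Substitution of (\ref{ekin}) and (\ref{ePsi}) turns this into (\ref{en}). Finally,
(\ref{ePsi}) and (\ref{efl}) imply
\[
\dot\Delta+(2H+\Theta)\Delta=-qJ-3\ell qW\chi-3\G(J+W\xi)
-h\sum_I(1+3c_I^2)W_I\delta_I\,.
\]
Applying $\rd/\rd t+2H+\Theta$ to (\ref{con2}) now yields (\ref{enu}). Read in reverse,
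this step shows that the evolution equations preserve the constraint.

\subsection*{Kinetic matrix and Hamiltonian}

Take $\nu$ instead of $\hat n$ as the auxiliary variable, and eliminate $\sigma$ and
$\delta_I$ from (\ref{L2}). The terms quadratic in the velocities and $\nu$ are
\[
\frac{(\dot\R-\Theta\nu)^2}\ell+\frac D2\nu^2+\frac{\alpha q}2(\dot\pi+\nu)^2
+\sum_I\frac{W_I}{2c_I^2}(\dot{\tilde v}_I-\nu)^2\,,
\]
with dust understood as the limit $c_I\to0$. This form is positive definite for every
$q>0$, and it remains so after $\nu$ is eliminated.

Without matter, put $Y=\dot\R-\Theta\nu$. In the term $2q\hat n(\zeta-h\pi)$ substitute
$\hat n=\dot\pi+(\dot\R-Y)/\Theta$ and integrate by parts. The result is
\begin{equation}
\frac{L_2}{a^3}=\frac{Y^2}\ell+\frac D2\nu^2+\frac\alpha2qn^2
-2qY\left(\pi+\frac\R\Theta\right)-\frac M2q\pi^2-\frac\G{\Theta^2}q\R^2\,.
\end{equation}
Choose $\R$ and $\pi\exp\int h\,\rd t$ as coordinates. Then $Y$ and
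$n=\nu+\dot\pi+h\pi$ are linear and homogeneous in the velocities and $\nu$, so the
term linear in $Y$ drops out of the Legendre transform. Since $Y=\ell q\chi$ by
(\ref{Rdot}), we obtain (\ref{Ham}).

\subsection*{Vector and tensor modes}

For a transverse perturbation $u_i$, put $e=u_iu_i/2a^2$. To second order, and up to
spatial divergences,
\[
\psi=(1+e)\dot\phi\,,\quad (\nabla_\perp\phi)^2=2eD\,,\quad
\theta=3H+\dot e+3He\,,\quad
{\cal A}^\mu\partial_\mu\phi=(\dot e+2He)\dot\phi\,.
\]
Neither these expressions nor $F_{\mu\nu}F^{\mu\nu}$ contain the transverse shift or the
(unimodular) tensor perturbation at this order. Those modes therefore behave as in
general relativity. After an integration by parts and the use of (\ref{Ray}), the terms
of (\ref{lag}) proportional to $e$ sum to
\[
-\left[D+W+2\dot H-(2-\alpha)(\dot h+h\Theta)\right]e
=-\left[M+3\ell W+\alpha(\dot h+h\Theta)\right]e\,.
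\]
Adding the Maxwell term $\alpha(\dot u_i^2-qu_i^2)/2a^2$ gives (\ref{evec}).

\end{document}
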